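\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\htheta}{\widehat{\theta}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[$\mI'$-curvatures and the Hirachi conjecture]{$\mI'$-curvatures and the Hirachi conjecture via harmonic functions}
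\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{secondary CR invariant; Hirachi conjecture}
\subjclass[2020]{Primary 32V05}

\begin{abstract}
Case and Takeuchi proved that the total $\mI'$-curvatures are secondary CR invariants and that they contradict the Hirachi conjecture in every CR dimension $n\geq2$. We give a short proof. Invariance follows from the Dirichlet problem and Stokes' theorem on a K\"ahler filling, with no vanishing theorem for Chern classes. The counterexamples come from perturbing the Heisenberg group by harmonic functions attached to permutations. This also shows that every nonzero $\mI'$-curvature is a counterexample.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{secondary CR invariant} of a closed CR manifold is a number which is computed from a pseudo-Einstein contact form but does not depend on which one is used. The basic example is the integral of the $Q'$-curvature~\cite{CaseYang,Hirachi2014}, a CR counterpart of the conformal $Q$-curvature. By a theorem of Alexakis~\cite{Alexakis}, local conformal invariants, divergences and $Q$ span all natural scalars with conformally invariant integral. Hirachi~\cite{Hirachi2014} proposed the corresponding statement for $Q'$.

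\begin{conjecture}[Hirachi]\label{conj}
If the integral of a natural pseudohermitian scalar $I$ is a secondary CR invariant, then, for some $a\in\bR$,
\begin{equation}\label{eq:conj}
 I=aQ'+\textup{(local CR invariant)}+\textup{(divergence)}.
\end{equation}
\end{conjecture}

Here all terms have weight $-n-1$, where $n$ is the CR dimension. As in~\cite{CaseTakeuchi,ReiterSon}, we read~\eqref{eq:conj} as an identity for all contact forms; it will not matter how $Q'$ is extended to those which are not pseudo-Einstein.

The conjecture holds for $n=1$~\cite{Hirachi2014}. For $n=2$, Reiter and Son~\cite{ReiterSon} refuted it using the $\mI'$-curvature of Case and Gover~\cite{CaseGover}. Case and Takeuchi~\cite{CaseTakeuchi} and Marugame~\cite{Marugame} independently generalized $\mI'$ to all $n\geq2$, and Case and Takeuchi showed that the conjecture fails in all these dimensions. Our aim is a simpler proof of their result. Theorems~\ref{thm:X}--\ref{thm:CY} below contain Theorems~1.2--1.6 of~\cite{CaseTakeuchi}.

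Fix $n\geq2$. An \emph{invariant polynomial of degree $n$} is a real linear combination $\Phi$ of the polynomials
\[
 \Phi_\varsigma(A):=\prod_{k=1}^n(\tr A^k)^{\varsigma_k},\qquad \varsigma_1+2\varsigma_2+\dots+n\varsigma_n=n .
\]
We use the same letter for the associated symmetric $n$-linear form. The Chern tensor $S$ and the tensors $V$ and $U$ recalled in Section~\ref{sec:bg} give endomorphisms $S_\beta{}^\alpha$, $V_\beta$, $V^\alpha$, $U$ of $T^{1,0}$, with respective matrices $S_\beta{}^\alpha{}_\nu{}^\mu$, $V_\beta{}^\mu{}_\nu$, $V^\alpha{}_\nu{}^\mu$, $U_\nu{}^\mu$. With $\delta$ the generalized Kronecker delta, put
\begin{align*}
 c_\Phi&:=\delta^{\beta_1\dotsm\beta_n}_{\alpha_1\dotsm\alpha_n}\,\Phi(S_{\beta_1}{}^{\alpha_1},\dots,S_{\beta_n}{}^{\alpha_n}),\\
 W_\alpha&:=i\,\delta^{\beta\beta_2\dotsm\beta_n}_{\alpha\alpha_2\dotsm\alpha_n}\,\Phi(V_\beta,S_{\beta_2}{}^{\alpha_2},\dots,S_{\beta_n}{}^{\alpha_n}),\\
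 J&:=\delta^{\beta_2\dotsm\beta_n}_{\alpha_2\dotsm\alpha_n}\bigl[(n-1)\Phi(V_{\beta_2},V^{\alpha_2},S_{\beta_3}{}^{\alpha_3},\dots,S_{\beta_n}{}^{\alpha_n})\\
 &\hspace{12em}-\Phi(U,S_{\beta_2}{}^{\alpha_2},\dots,S_{\beta_n}{}^{\alpha_n})\bigr].
\end{align*}
The two invariants of~\cite{CaseTakeuchi} are
\[
 X^\Phi_\alpha:=W_\alpha-\frac1{n^2}\nabla_\alpha c_\Phi,\qquad
 \mI'_\Phi:=J+\frac1{n^3}(\Delta_b-2nP)c_\Phi .
\]
Throughout, a hat marks a quantity computed from $\htheta=e^\Upsilon\theta$. The first two results are local.

\begin{theorem}\label{thm:X}
On every pseudohermitian manifold $(M^{2n+1},T^{1,0},\theta)$ and for every $\Upsilon\in C^\infty(M)$, one has $e^{n\Upsilon}\widehat X^\Phi_\alpha=X^\Phi_\alpha$. Moreover, $\Real\nabla^\alpha X^\Phi_\alpha$ is a local CR invariant of weight $-n-1$.
\end{theorem}

\begin{theorem}\label{thm:I}
In the same setting, $e^{(n+1)\Upsilon}\widehat{\mI}'_\Phi=\mI'_\Phi+2\Real X^\Phi_\alpha\Upsilon^\alpha$.
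\end{theorem}

These already have short proofs by linearization in~\cite{CaseTakeuchi}. We follow that method, written so that both reduce to the Leibniz rule for an interior product. Our simplifications concern the three remaining results.

\begin{theorem}\label{thm:total}
Let $(M^{2n+1},T^{1,0},\theta)$ be a closed pseudohermitian manifold. If $\Upsilon$ is CR pluriharmonic, then
\[
 \int_M\widehat{\mI}'_\Phi\,\htheta\wedge d\htheta^n=\int_M\mI'_\Phi\,\theta\wedge d\theta^n .
\]
In particular, the total $\mI'_\Phi$-curvature is a secondary CR invariant.
\end{theorem}

The earlier proofs identify $X^\Phi_\alpha$ with a characteristic class of $T^{1,0}$. This is done in~\cite{CaseTakeuchi} by a long transgression computation for pseudo-Einstein contact forms, and in~\cite{Marugame} by the tractor connection when $c_1(T^{1,0})=0$. Both then apply Takeuchi's vanishing theorem~\cite{TakeuchiChern}, which combines the existence of a projective filling with Ohsawa's $L^2$ Hodge theory. We keep Marugame's use of the tractor connection, and we keep the filling. In place of the vanishing theorem we observe that the change in the integral is the boundary integral of a product of two closed forms on the filling. One of them is $d^c$ of the ordinary harmonic extension of $\Upsilon$. The integration by parts which shows that it is closed is of the type used by Siu~\cite{Siu}. See Wood~\cite{Wood} and Wang~\cite{Wang} for related extension theorems, and especially Takeuchi~\cite{TakeuchiPaneitz}, who extends CR pluriharmonic functions in this way for $n=1$ using a complete metric.

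If $\Phi$ is divisible by $\tr A$, then $X^\Phi_\alpha$ and $\mI'_\Phi$ vanish, because $S$, $V$ and $U$ are trace-free. A single hypersurface handles all other $\Phi$.

\begin{theorem}\label{thm:sphere}
There are closed strictly convex hypersurfaces in $\bC^{n+1}$, arbitrarily $C^\infty$-close to the unit sphere, on which the functions $\Real\nabla^\alpha X_\alpha^{\Phi_\varsigma}$ with $\varsigma_1=0$ are linearly independent. Consequently $\mI'_\Phi$ is a counterexample to Conjecture~\ref{conj} whenever $\Phi$ is not divisible by $\tr A$.
\end{theorem}

Case and Takeuchi proved that each of these functions is nonzero on a particular perturbation of the sphere. To do so they computed all powers of the linearized Chern tensor and their contractions with $V$. We instead perturb the Heisenberg group by a harmonic function. Then $V$ and all trace terms vanish to first order, and only $c_\Phi$ has to be computed. For the function $\sum_j\exp(z^j+\bar z^{\sigma(j)})$, the linearized curvature is a weighted permutation matrix, and $\Phi_\varsigma$ simply tests whether $\sigma$ has cycle type $\varsigma$. Hirachi~\cite{Hirachi2026} uses deformations by harmonic polynomials to separate four other local CR invariants in dimension seven. Testing characteristic forms on potentials built from cycles is in the spirit of Gilkey's invariant theory~\cite{Gilkey}.

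The last result provides examples with special geometry when $\Phi$ is the generalized Kronecker delta. It is not needed to disprove the conjecture.

\begin{theorem}\label{thm:CY}
Let $\Phi(A)=n!\det A$. There is a closed pseudohermitian manifold of dimension $2n+1$ with $R_{\alpha\bar\beta}=0$ and $A_{\alpha\beta}=0$ on which $\Real\nabla^\alpha X^\Phi_\alpha\not\equiv0$.
\end{theorem}

As in~\cite{CaseTakeuchi}, the example is a circle bundle over a product of Calabi--Yau surfaces and threefolds. The proof there relies on convergence theorems for degenerating Ricci-flat metrics. Ours uses Schur's lemma to find a point where the curvature vanishes. Lye~\cite{Lye} found such points on symmetric Kummer surfaces.

Section~\ref{sec:bg} states the standard facts that we use. Section~\ref{sec:ext} extends two closed forms to a filling. Theorems~\ref{thm:X}--\ref{thm:total} are proved in Section~\ref{sec:inv}, Theorem~\ref{thm:sphere} in Section~\ref{sec:perturb}, and Theorem~\ref{thm:CY} in Section~\ref{sec:CY}. Section~\ref{sec:end} comments on the scope of the results.

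\section{Background}\label{sec:bg}

\subsection{Pseudohermitian manifolds}
Our conventions are those of~\cite{CaseTakeuchi}. All CR manifolds are strictly pseudoconvex. Given a contact form $\theta$, set $H:=\ker\theta$. Let $\{Z_\alpha\}$ be a frame of $T^{1,0}$ and $\{\theta^\alpha\}$ the dual admissible coframe. Indices are moved with the Levi form $h_{\alpha\bar\beta}$, so that $d\theta=i\theta^\alpha\wedge\theta_\alpha$. The Tanaka--Webster connection $\nabla$ has torsion $A_{\alpha\beta}$, curvature $R_{\alpha\bar\beta\gamma\bar\sigma}$, Ricci tensor $R_{\alpha\bar\beta}$ and scalar curvature $R$. We write $\Delta_b:=\nabla^\alpha\nabla_\alpha+\nabla_\alpha\nabla^\alpha$ and
\begin{gather*}
 P:=\frac{R}{2(n+1)},\qquad P_{\alpha\bar\beta}:=\frac{R_{\alpha\bar\beta}-Ph_{\alpha\bar\beta}}{n+2},\qquad T_\alpha:=\frac{\nabla_\alpha P-i\nabla^\gamma A_{\alpha\gamma}}{n+2},\\
 S_{\alpha\bar\beta\gamma\bar\sigma}:=R_{\alpha\bar\beta\gamma\bar\sigma}-P_{\alpha\bar\beta}h_{\gamma\bar\sigma}-P_{\alpha\bar\sigma}h_{\gamma\bar\beta}-P_{\gamma\bar\beta}h_{\alpha\bar\sigma}-P_{\gamma\bar\sigma}h_{\alpha\bar\beta},\\
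 V_{\alpha\bar\beta\gamma}:=\nabla_{\bar\beta}A_{\alpha\gamma}+i\nabla_\gamma P_{\alpha\bar\beta}-iT_\gamma h_{\alpha\bar\beta}-2iT_\alpha h_{\gamma\bar\beta}.
\end{gather*}
The Hermitian tensor $U_{\alpha\bar\beta}$ is the trace-free part of
\[
 \nabla_{\bar\beta}T_\alpha+\nabla_\alpha T_{\bar\beta}+P_\alpha{}^\rho P_{\rho\bar\beta}-A_{\alpha\rho}A^\rho{}_{\bar\beta}.
\]
The tensors $S$ and $V$ are trace-free and symmetric in indices of the same type~\cite{CaseGover,GoverGraham}.

A real function is \emph{CR pluriharmonic} if it is locally the real part of a CR function. The form $\theta$ is \emph{pseudo-Einstein} if $R_{\alpha\bar\beta}=\frac1nRh_{\alpha\bar\beta}$. If $\theta$ and $e^\Upsilon\theta$ are both pseudo-Einstein, then $\Upsilon$ is CR pluriharmonic, and every strictly pseudoconvex hypersurface in $\bC^{n+1}$ has a pseudo-Einstein contact form~\cite{Lee}.

A natural tensor $B$ has \emph{weight} $k$ if $B_{\lambda\theta}=\lambda^kB_\theta$ for constants $\lambda>0$. For fixed $\Upsilon$, set
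\[
 DB:=\frac{\partial}{\partial t}\Big|_{t=0}e^{-kt\Upsilon}B_{e^{t\Upsilon}\theta}.
\]
The operator $D$ is a derivation and $Dh_{\alpha\bar\beta}=0$. If $DB=0$ for all $\theta$ and $\Upsilon$, integration in $t$ gives $\widehat B=e^{k\Upsilon}B$. For a scalar $f$ and a $(1,0)$-form $\phi_\alpha$ of weight $k$, the transformation laws of $\nabla$ and $R$~\cite[Section~2]{GoverGraham} give
\begin{equation}\label{eq:D}
\begin{gathered}
 DP=-\tfrac12\Delta_b\Upsilon,\qquad D\nabla_\alpha f=\nabla_\alpha Df+kf\Upsilon_\alpha,\\
 D\nabla^\alpha\phi_\alpha=\nabla^\alpha D\phi_\alpha+(n+k)\phi_\alpha\Upsilon^\alpha .
\end{gathered}
\end{equation}

\subsection{The tractor connection}
Introduce the $\End(T^{1,0})$-valued forms
\[
 \sS:=iS_\beta{}^\alpha\,\theta^\beta\wedge\theta_\alpha,\qquad \sV:=V_\beta\,\theta^\beta,\qquad \sV^*:=V^\alpha\theta_\alpha .
\]
Then $\sS$ is self-adjoint and $\sV^*$ is the adjoint of $\sV$. We need the following description of the Cartan connection of Chern and Moser~\cite{ChernMoser}. It is due to Gover and Graham~\cite{GoverGraham}, and the formulas are displayed in this form in~\cite[Section~2.4]{Marugame}.

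Choose locally a line bundle $L$ such that $L^{-n-2}$ is the canonical bundle; it inherits a connection from $\nabla$. The form $\theta$ identifies the standard tractor bundle with $E\otimes L^{-1}$, where $E:=\bC\oplus T^{1,0}\oplus\bC$. The tractor connection is $\nabla+\Gamma$, where $\Gamma$ is a globally defined $\End(E)$-valued one-form which does not depend on $L$. Its curvature has the form
\begin{equation}\label{eq:Omega}
 \Omega=\begin{pmatrix}0&0&0\\ *&\Xi&0\\ *&*&0\end{pmatrix},\qquad i\Xi=\sS-i\theta\wedge(\sV-\sV^*),
\end{equation}
and
\[
 \Omega(Z_\gamma,Z_{\bar\sigma})=\begin{pmatrix}0&0&0\\ -iV_{\bar\sigma\gamma}{}^\beta&S_\alpha{}^\beta{}_{\gamma\bar\sigma}&0\\ U_{\gamma\bar\sigma}&iV_{\gamma\bar\sigma\alpha}&0\end{pmatrix}.
\]
The connection is CR invariant. Apart from their weights, the components of a tractor change with $\theta$ by the matrix $\Id+C$ to first order in $\Upsilon$, where
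\[
 C=\begin{pmatrix}0&0&0\\ \Upsilon^\beta&0&0\\ *&-\Upsilon_\alpha&0\end{pmatrix}.
\]
Hence $D\Omega=[C,\Omega]$. The entries of this equation read $DS_{\alpha\bar\beta\gamma\bar\sigma}=0$ and
\[
 DV_{\gamma\bar\sigma\alpha}=iS_\alpha{}^\beta{}_{\gamma\bar\sigma}\Upsilon_\beta,\qquad
 DU_{\gamma\bar\sigma}=iV_{\bar\sigma\gamma}{}^\beta\Upsilon_\beta-iV_{\gamma\bar\sigma\alpha}\Upsilon^\alpha .
\]
Put $Z:=\Upsilon^\alpha Z_\alpha$ and write $\iota$ for the interior product. As identities of forms on $H$, these laws become
\begin{equation}\label{eq:Dforms}
 D\sS=0,\quad D\sV=-\iota_{\bar Z}\sS,\quad D\sV^*=-\iota_Z\sS,\quad DU=i\,\iota_{\bar Z}\sV^*-i\,\iota_Z\sV .
\end{equation}

\subsection{Bundles over K\"ahler manifolds}\label{sec:sasaki}
Let $(Y,\omega)$ be K\"ahler. Let $M\to Y$ be a principal $\bR$- or $S^1$-bundle with a connection form $\theta$ such that $d\theta$ is the pullback of $\omega$, and let $T^{1,0}$ be the horizontal lift of $T^{1,0}Y$. The differentials of holomorphic coordinates on $Y$ form an admissible coframe, and the K\"ahler connection forms solve Webster's structure equations~\cite{Webster} with zero torsion. Thus $A_{\alpha\beta}=0$, and $\nabla$ and its curvature are pulled back from $Y$.

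\subsection{Fillings}\label{sec:filling}
Every closed connected strictly pseudoconvex CR manifold $M$ of dimension at least five is the boundary of a strictly pseudoconvex domain in a projective manifold; see~\cite{Boutet,HarveyLawson} and~\cite[Theorem~8.1]{Lempert}. We denote the closure of this domain by $N$. We use only that $N$ is a compact K\"ahler manifold with strictly pseudoconvex boundary $M$.

\section{Closed forms on a filling}\label{sec:ext}

In this section $M=\partial N$ is as in Section~\ref{sec:filling}. Put $d^c:=i(\bar\partial-\partial)$. Choose a defining function $r$, negative in the interior, with $\theta=d^cr|_{TM}$. The boundary orientation is then that of $\theta\wedge d\theta^n$.

Let $u$ be CR pluriharmonic. Locally there is a real function $u'$ such that $u+iu'$ is CR. It is unique up to a constant, because a real CR function is annihilated by the bracket-generating distribution $H$. So the forms $du'$ patch to a closed one-form $\eta$ on $M$, and the CR equation says that
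\begin{equation}\label{eq:eta}
 \eta\equiv i(u^\alpha\theta_\alpha-u_\alpha\theta^\alpha)\mod\theta .
\end{equation}

\begin{lemma}\label{lem:eta}
The form $\eta$ is the pullback of a closed form on $N$.
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler form on $N$, and let $v\in C^\infty(N)$ be the harmonic function with $v|_M=u$. By~\eqref{eq:eta}, $d^cv|_{TM}=\eta+\psi\theta$ for some real function $\psi$. The eigenvalues $\lambda_j$ of $dd^cv$ with respect to $\omega$ sum to zero, so $\sum_{j\neq k}\lambda_j\lambda_k=-\sum_j\lambda_j^2$. By Stokes' theorem,
\begin{align*}
 -\frac1{n(n+1)}\int_N\sum_j\lambda_j^2\;\omega^{n+1}
 &=\int_Ndd^cv\wedge dd^cv\wedge\omega^{n-1}\\
 &=\int_M(\eta+\psi\theta)\wedge d(\psi\theta)\wedge\omega^{n-1}\\
 &=\int_M\psi^2\,\theta\wedge d\theta\wedge\omega^{n-1}.
\end{align*}
The last step holds because $\eta\wedge d(\psi\theta)\wedge\omega^{n-1}$ is exact. Both $d\theta$ and $\omega$ are positive $(1,1)$-forms on $H$, so $\theta\wedge d\theta\wedge\omega^{n-1}$ is a positive volume form. The two ends of the equation therefore vanish. Hence $dd^cv=0$ and $d^cv|_{TM}=\eta$.
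\end{proof}

The next lemma is Marugame's tractor argument~\cite{Marugame}. Passing to the trace-free part of the curvature removes the hypothesis on $c_1(T^{1,0})$.

\begin{lemma}\label{lem:Xi}
The form $\Phi(i\Xi)$ is the pullback of a closed form on $N$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the curvature of the connection $\nabla+\Gamma$ on $E$. Locally $\Theta=\Omega+\kappa\Id$, where $\kappa$ is the curvature of $L$. By~\eqref{eq:Omega}, $\tr\Omega^k=\tr\Xi^k$ for all $k\geq1$. In particular $\tr\Omega=0$, so $\Omega$ is the trace-free part $\Theta^\circ$ of $\Theta$. Reading $\Phi$ as a polynomial in traces of powers, we get $\Phi(i\Xi)=\Phi(i\Theta^\circ)$.

The quotient $T^{1,0}N|_M/T^{1,0}$ is trivialized by $\partial r$, so $E\cong(T^{1,0}N\oplus\bC)|_M$. Extend the connection to $T^{1,0}N\oplus\bC$ by a partition of unity. Since $A\mapsto\Phi(iA^\circ)$ is an invariant polynomial, its value on the extended curvature is a closed form on $N$.
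\end{proof}

\section{Invariance properties of $X^\Phi_\alpha$ and $\mI'_\Phi$}\label{sec:inv}

We apply $\Phi$ to matrices of forms using the exterior product. In a list of arguments, $\sS^{[k]}$ stands for $k$ copies of $\sS$. Set
\[
 \sW:=i\Phi(\sV,\sS^{[n-1]}),\qquad \sJ:=(n-1)i\Phi(\sV,\sV^*,\sS^{[n-2]})-\Phi(U,\sS^{[n-1]}).
\]
The identities
\[
 \prod_{j=1}^n i\theta^{\beta_j}\wedge\theta_{\alpha_j}=\delta^{\beta_1\dotsm\beta_n}_{\alpha_1\dotsm\alpha_n}\frac{d\theta^n}{n!},\qquad
 \delta^{\gamma\beta_2\dotsm\beta_n}_{\gamma\alpha_2\dotsm\alpha_n}=\delta^{\beta_2\dotsm\beta_n}_{\alpha_2\dotsm\alpha_n}
\]
turn the definitions of $c_\Phi$, $W_\alpha$ and $J$ into
\begin{equation}\label{eq:forms}
 \Phi(\sS)=c_\Phi\frac{d\theta^n}{n!},\qquad \sW\wedge i\theta_\alpha=W_\alpha\frac{d\theta^n}{n!},\qquad \sJ\wedge d\theta=J\frac{d\theta^n}{n!}.
\end{equation}
The middle equation is equivalent to $\sW=W_\alpha\theta^\alpha\wedge d\theta^{n-1}/(n-1)!$. The weights of $c_\Phi$, $W_\alpha$ and $J$ are $-n$, $-n$ and $-n-1$. Replacing all arguments by their adjoints conjugates the value of $\Phi$, so $c_\Phi$ and $J$ are real. In the next two proofs all forms are restricted to $H$.

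\begin{proof}[Proof of Theorem~\ref{thm:X}]
By~\eqref{eq:Dforms} and~\eqref{eq:forms}, $Dc_\Phi=0$ and
\[
 D\sW=-i\Phi(\iota_{\bar Z}\sS,\sS^{[n-1]})=-\frac in\,\iota_{\bar Z}\Phi(\sS)=-\frac{c_\Phi}{n}\,\Upsilon_\alpha\theta^\alpha\wedge\frac{d\theta^{n-1}}{(n-1)!}.
\]
Thus $DW_\alpha=-\frac1nc_\Phi\Upsilon_\alpha$. By~\eqref{eq:D}, $D\nabla_\alpha c_\Phi=-nc_\Phi\Upsilon_\alpha$. Hence $DX^\Phi_\alpha=0$, and~\eqref{eq:D} with $k=-n$ gives $D\nabla^\alpha X^\Phi_\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
By~\eqref{eq:Dforms}, the real form $D\sJ$ is the sum of a part which is complex linear in $Z$ and its conjugate. That part is
\[
 i\Phi(\iota_Z\sV,\sS^{[n-1]})-(n-1)i\Phi(\sV,\iota_Z\sS,\sS^{[n-2]})=\iota_Z\sW .
\]
Since $\sW\wedge d\theta=0$ by degree, $\iota_Z\sW\wedge d\theta=\sW\wedge i\Upsilon^\alpha\theta_\alpha$. Now~\eqref{eq:forms} gives $DJ=2\Real W_\alpha\Upsilon^\alpha$. By~\eqref{eq:D},
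\[
 D\bigl((\Delta_b-2nP)c_\Phi\bigr)=-2n\Real\nabla^\alpha(c_\Phi\Upsilon_\alpha)+nc_\Phi\Delta_b\Upsilon=-2n\Real\Upsilon^\alpha\nabla_\alpha c_\Phi .
\]
Therefore $D\mI'_\Phi=2\Real X^\Phi_\alpha\Upsilon^\alpha$. Apply this at $e^{t\Upsilon}\theta$. By Theorem~\ref{thm:X}, the $t$-derivative of $e^{(n+1)t\Upsilon}(\mI'_\Phi)_{e^{t\Upsilon}\theta}$ does not depend on $t$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
We may assume that $M$ is connected. Since $\theta\wedge\theta=0$, equations~\eqref{eq:Omega} and~\eqref{eq:forms} give
\begin{align*}
 n!\,\Phi(i\Xi)&=c_\Phi\,d\theta^n-2n^2\,\theta\wedge\Real(W_\alpha\theta^\alpha)\wedge d\theta^{n-1}\\
 &=d(c_\Phi\,\theta\wedge d\theta^{n-1})-2n^2\,\theta\wedge\Real(X^\Phi_\alpha\theta^\alpha)\wedge d\theta^{n-1}.
\end{align*}
Multiply by the closed form $\eta$ of~\eqref{eq:eta} with $u=\Upsilon$ and integrate:
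\[
 n!\int_M\Phi(i\Xi)\wedge\eta=-2n\int_M\Real(X^\Phi_\alpha\Upsilon^\alpha)\,\theta\wedge d\theta^n .
\]
By Lemmas~\ref{lem:eta} and~\ref{lem:Xi}, the left side is the integral over $\partial N$ of a closed form on $N$, so it is zero. Theorem~\ref{thm:I} finishes the proof.
\end{proof}

\section{Counterexamples via harmonic perturbations}\label{sec:perturb}

Let $\Delta_0:=\sum_j\partial^2/\partial z^j\partial\bar z^j$ on $\bC^n$. For $f\in C^\infty(\bC^n;\bC)$, let $\sB(f)$ be the matrix of two-forms with $(j,k)$ entry $i\partial\bar\partial(\partial^2f/\partial z^j\partial\bar z^k)$. Define a function $b_\Phi(f)$ and a number $q_\Phi(f)$ by
\[
 \Phi(\sB(f))=b_\Phi(f)\prod_{j=1}^n i\,dz^j\wedge d\bar z^j,\qquad q_\Phi(f):=\bigl(\Delta_0b_\Phi(f)\bigr)(0).
\]
Note that $q_\Phi(f)$ is a polynomial in the derivatives of $f$ at $0$ and does not involve their conjugates.

\begin{lemma}\label{lem:leading}
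Let $f$ be real with $\Delta_0f=0$, and set $\varphi:=|z|^2+tf(z)$. On the hypersurface $\Imag w=\varphi(z)$, take $\theta:=\frac12(d\Real w+d^c\varphi)$ near $z=0$. Then, at $z=0$,
\[
 \Real\nabla^\alpha X^\Phi_\alpha=-\frac{(-t)^n}{n^2}\,q_\Phi(f)+O(t^{n+1}).
\]
\end{lemma}

\begin{proof}
As $d\theta=i\partial\bar\partial\varphi$, Section~\ref{sec:sasaki} applies to the K\"ahler metric $h_{\alpha\bar\beta}=\delta_{\alpha\beta}+tf_{\alpha\bar\beta}$. Here subscripts on $f$ are partial derivatives. All quantities are smooth in $(t,z)$, so the estimates below may be differentiated in $z$. We have $A_{\alpha\beta}=0$ and
\[
 R_{\alpha\bar\beta\gamma\bar\sigma}=-tf_{\alpha\bar\beta\gamma\bar\sigma}+O(t^2).
\]
Since $f$ is harmonic, $R_{\alpha\bar\beta}=O(t^2)$. The definitions of $S$ and $V$ now give $\sS=-t\sB(f)+O(t^2)$ and $\sV=O(t^2)$. Hence $W_\alpha=O(t^{n+1})$ and $c_\Phi=(-t)^nb_\Phi(f)+O(t^{n+1})$. Finally, $\nabla^\alpha\nabla_\alpha=\Delta_0+O(t)$ on functions of $z$.
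\end{proof}

Let $\Sigma$ be the set of indices $\varsigma$ with $\varsigma_1=0$; it is nonempty because $n\geq2$. For each $\tau\in\Sigma$, choose a permutation $\sigma$ of $\{1,\dots,n\}$ having $\tau_k$ cycles of length $k$ for every $k$, and put
\[
 f_\tau(z):=\sum_{j=1}^n\exp\bigl(z^j+\bar z^{\sigma(j)}\bigr).
\]
Since $\sigma$ has no fixed point, $f_\tau$ is harmonic.

\begin{lemma}\label{lem:cycles}
For $\varsigma,\tau\in\Sigma$, one has $q_{\Phi_\varsigma}(f_\tau)\neq0$ if and only if $\varsigma=\tau$.
\end{lemma}

\begin{proof}
The only nonzero entry in row $j$ of $\sB(f_\tau)$ lies in column $\sigma(j)$, and it equals
\[
 y_j:=i\exp\bigl(z^j+\bar z^{\sigma(j)}\bigr)\,dz^j\wedge d\bar z^{\sigma(j)} .
\]
The $y_j$ commute and $y_j^2=0$. Therefore
\[
 \tr\sB(f_\tau)^k=\sum_{\sigma^k(j)=j}y_jy_{\sigma(j)}\dotsm y_{\sigma^{k-1}(j)}=k\sum_{K}\prod_{j\in K}y_j,
\]
where $K$ runs over the cycles of $\sigma$ of length exactly $k$. A nonzero term of $\Phi_\varsigma(\sB(f_\tau))$ must use $\varsigma_k$ distinct cycles of length $k$ for each $k$. These cycles exhaust $\{1,\dots,n\}$, which forces $\varsigma=\tau$. In that case
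\[
 \Phi_\tau(\sB(f_\tau))=m\,y_1\dotsm y_n,\qquad m:=\prod_kk^{\tau_k}\tau_k! .
\]
So $b_{\Phi_\tau}(f_\tau)=m\sgn(\sigma)\exp\sum_j(z^j+\bar z^j)$ and $q_{\Phi_\tau}(f_\tau)=nm\sgn(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The determinant of the matrix
\[
 \bigl(q_{\Phi_\varsigma}(\Real f_\tau+s\Imag f_\tau)\bigr)_{\varsigma,\tau\in\Sigma}
\]
is a polynomial in $s$. By Lemma~\ref{lem:cycles} it is nonzero at $s=i$, so we can fix a real $s$ at which it is nonzero. The functions $\Real f_\tau+s\Imag f_\tau$ are then real and harmonic. Choose distinct real numbers $x_\tau$ and a real $g\in C_c^\infty(\bC^n\times\bR)$ which equals $\Real f_\tau+s\Imag f_\tau$ near $(0,x_\tau)$ for each $\tau$. Consider
\[
 \{(z,w)\in\bC^n\times\bC:\Imag w=|z|^2+t\,g(z,\Real w)\}.
\]
Evaluate the functions $\Real\nabla^\alpha X^{\Phi_\varsigma}_\alpha$ at the points with $(z,\Real w)=(0,x_\tau)$. By Lemma~\ref{lem:leading}, the resulting square matrix is invertible for small $t\neq0$. By Theorem~\ref{thm:X}, this remains true for any contact form.

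The Cayley transform $(z,w)\mapsto(2z,w-i)/(w+i)$ maps the hypersurface with $t=0$ onto the unit sphere minus a point. Since $g$ has compact support, adding this point to the image of the perturbed hypersurface gives a closed smooth hypersurface $M$. It tends to the sphere in $C^\infty$ as $t\to0$, and so is strictly convex for small $t$. This proves the first assertion.

Now let $\Phi$ not be divisible by $\tr A$. Then some $\Phi_\varsigma$ with $\varsigma\in\Sigma$ occurs in $\Phi$, while the terms with $\varsigma_1>0$ contribute nothing to $X^\Phi_\alpha$. Hence $\Upsilon:=\Real\nabla^\alpha X^\Phi_\alpha\not\equiv0$ on $M$. Theorem~\ref{thm:I} and an integration by parts give
\begin{equation}\label{eq:change}
 \int_M\widehat{\mI}'_\Phi\,\htheta\wedge d\htheta^n-\int_M\mI'_\Phi\,\theta\wedge d\theta^n=-2\int_M\Upsilon^2\,\theta\wedge d\theta^n<0 .
\end{equation}
By Theorem~\ref{thm:total}, $\mI'_\Phi$ satisfies the hypothesis of Conjecture~\ref{conj}. We finish as in~\cite{CaseTakeuchi,ReiterSon}. Suppose that~\eqref{eq:conj} holds for $I=\mI'_\Phi$. On the round sphere, $\mI'_\Phi$ and all local CR invariants of weight $-n-1$ vanish, whereas $Q'$ is a nonzero constant~\cite[Theorem~1.1]{CaseGover}. Integration over the sphere gives $a=0$. The integral of $\mI'_\Phi$ over $M$ is then the same for all contact forms, contradicting~\eqref{eq:change}.
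\end{proof}

\section{Counterexamples via symmetric Calabi--Yau manifolds}\label{sec:CY}

\begin{lemma}\label{lem:flatpoint}
For every $n\geq2$ there is a closed connected Ricci-flat K\"ahler manifold $(Y,\omega)$ of complex dimension $n$ such that $[\omega/2\pi]$ is integral, $\chi(Y)\neq0$, and the curvature vanishes at some point.
\end{lemma}

\begin{proof}
These properties pass to products, so let $n\in\{2,3\}$. We use the classical octahedral and Maschke sextics
\[
 F_2:=x_1x_2(x_1^4-x_2^4),\qquad F_3:=\sum_{j=1}^3x_j^6-10\sum_{j<k}x_j^3x_k^3 .
\]
Neither has a critical point other than $0$. Indeed, $F_2$ has distinct linear factors. Also $\partial_jF_3=6x_j^2(x_j^3-5\sum_{k\neq j}x_k^3)$, and the linear system in the $x_k^3$ appearing here has principal minors $1$, $-24$ and $-324$. So $B:=\{x_0^6+F_n=0\}\subset\bP^n$ is smooth.

Let $\varpi\colon Y\to\bP^n$ be the cyclic cover $w^n=x_0^6+F_n$. Its canonical bundle is $\varpi^*\mO(-n-1+6(n-1)/n)$, which is trivial. A smooth sextic curve or surface has Euler characteristic $-18$ or $108$, respectively. Hence $\chi(Y)=n(n+1)-(n-1)\chi(B)$ equals $24$ or $-204$. By Yau's theorem~\cite{Yau}, the class $2\pi c_1(\varpi^*\mO(1))$ contains a unique Ricci-flat K\"ahler form $\omega$.

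The stabilizer $G\subset GL(n,\bC)$ of $F_n$ acts on $Y$ and preserves this class, and therefore preserves $\omega$. It fixes the point $p$ where $x_0=w=1$ and $x_1=\dots=x_n=0$, and it acts on $T^{1,0}_pY=\bC^n$ in the standard way.

We claim that $\Sym^2\bC^n$ is irreducible under $G$. For $n=2$ the group contains $\operatorname{diag}(\epsilon,\epsilon^{-5})$ with $\epsilon=e^{2\pi i/24}$. For $n=3$ it contains all diagonal matrices of cube roots of unity. In both cases these elements act on the monomials $e_je_k$ by distinct characters, so an invariant subspace is spanned by monomials. Direct expansion shows that the matrix $(e^{2\pi i(j-1)(k-1)/n})_{j,k}$ multiplies $F_2$ by $8$ and $F_3$ by $-27$, so a multiple of it lies in $G$. Under this matrix the image of every monomial involves $e_1^2$, and the image of $e_1^2$ involves every monomial. This proves the claim.

The curvature at $p$ is an endomorphism of $\Sym^2\bC^n$ commuting with $G$. By Schur's lemma it is a scalar, and the scalar is zero because $\omega$ is Ricci-flat.
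\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Take $(Y,\omega)$ from Lemma~\ref{lem:flatpoint}. By integrality there is a circle bundle $M\to Y$ as in Section~\ref{sec:sasaki}. It has $A_{\alpha\beta}=0$ and $R_{\alpha\bar\beta}=0$. So $V=0$, the tensor $S$ is the curvature of $Y$, and $c_\Phi\,\omega^n$ is a nonzero constant multiple of the top Chern form of $Y$. The function $c_\Phi$ vanishes somewhere, and its integral is nonzero by the Gauss--Bonnet--Chern formula. It is therefore not constant, and
\[
 \Real\nabla^\alpha X^\Phi_\alpha=-\frac1{2n^2}\Delta_bc_\Phi\not\equiv0 .\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:sphere} shows that the $\mI'_{\Phi_\varsigma}$ with $\varsigma_1=0$ are linearly independent modulo $Q'$, local CR invariants and divergences. To repair~\eqref{eq:conj}, one must therefore add at least as many terms as there are partitions of $n$ with no part equal to one. For $n=2$, compare Marugame's classification of global secondary CR invariants~\cite{MarugameFive}.

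Like the arguments of~\cite{CaseTakeuchi,ReiterSon}, equation~\eqref{eq:change} involves a contact form which is not pseudo-Einstein. We make no claim about the variant of Conjecture~\ref{conj} in which~\eqref{eq:conj} is imposed only on pseudo-Einstein contact forms. We also do not rederive the explicit formulas of~\cite{CaseTakeuchi} for their particular perturbation of the sphere or for Reinhardt boundaries, since the theorems above do not need them.

\end{document}
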